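\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\K}{{\cal K}}
\newcommand{\Rre}{{\rm Re}\,}
\newcommand{\qedd}{\hfill$\Box$\medskip}
\newcommand{\sect}[1]{\bigskip\noindent{\large\bf #1}\medskip}

\begin{document}

\begin{center}
{\bf\large BORG'S THEOREM FOR STURM--LIOUVILLE-TYPE OPERATORS WITH AN ARBITRARY CONSTANT DELAY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Two spectra determine the potential of the expression $-y''(x)+q(x)y(x-a)$ on $(0,\pi)$ when $a=0,$ but fail to do so for every $a\in(0,2\pi/5).$ We prove that, for every delay, they do determine it among potentials for which the integrals of $|q|$ over intervals of length $a$ are at most $c/a,$ where $c$ is an absolute constant. In particular, uniqueness holds in the ball of radius $ca^{1/p-2}$ in $L_p.$ This order is exact, even if the spectra of all two-point boundary value problems are given. In the same class we obtain a convergent reconstruction procedure, Lipschitz stability, and necessary and sufficient conditions of solvability.

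\sect{1. Introduction and main results}

Borg's theorem \cite{Borg} states that two spectra determine the potential of a Sturm--Liouville operator. The central question for operators with constant delay is how much of this survives for the boundary value problems ${\cal L}_j(q),$ $j=0,1:$
\begin{equation}\label{eq}
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,
\end{equation}
$$
y(0)=y^{(j)}(\pi)=0.
$$
Here $a\in(0,\pi),$ and $q$ is a complex-valued integrable function vanishing outside $(a,\pi).$ Let $\{\lambda_{n,j}\}_{n\ge1}$ be the spectrum of ${\cal L}_j(q),$ counted with multiplicities.

\medskip
{\bf Inverse Problem 1.} Recover $q$ from $\{\lambda_{n,0}\}_{n\ge1}$ and $\{\lambda_{n,1}\}_{n\ge1}.$

\medskip
Large delays are well understood. Uniqueness holds for $a\ge\pi/2,$ when the problem is linear \cite{Pik,BY19}, and for $a\in[2\pi/5,\pi/2)$ \cite{BoY,PVV}. In their study of pencils with two delays, Buterin, Malyugina and Shieh \cite[Appendix~A]{BMS} characterized the spectra for $a\ge2\pi/5.$ For $a\in[\pi/3,2\pi/5),$ the spectra determine $q$ on a part of the interval \cite{DV}.

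Below $2\pi/5,$ uniqueness fails. Djuri\'c and Buterin constructed infinite families of iso-bispectral potentials, first for $a\in[\pi/3,2\pi/5)$ \cite{DB1,DB2} and then for all $a<\pi/3$ \cite{DB3}. The same happens for Dirac systems \cite{DVo}. Thus Borg's theorem holds at $a=0$ and breaks down at every small $a>0,$ a contrast stressed in \cite{DB3}. For $a<\pi/3,$ the only uniqueness theorem for Inverse Problem~1 known to us is that of Freiling and Yurko \cite{FY}, which concerns $q=0.$ The recent one-spectrum results of Polyakov \cite{Pol} require a small norm and a non-degeneracy condition on the difference of the two perturbations. We know of no reconstruction procedure or solvability criterion for Inverse Problem~1 in this range.

Here we solve the problem for every delay, in a class of potentials whose size has the optimal order. For $\ell\in[a,\pi],$ put
$$
[q]_\ell:=\ell\max_{k\ge0}\int_{k\ell}^{(k+1)\ell}|q(x)|\,dx,\qquad \K_\ell:=\{q:[q]_\ell\le c\}.
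$$
The constant $c>0$ is absolute and is fixed in Section~3. The principal case is $\ell=a.$ Larger values of $\ell$ serve to obtain estimates that are uniform as $a\to0.$ We write $\|\cdot\|_p$ for the $L_p$-norm and $C$ for various absolute constants.

\medskip
{\bf Theorem 1.} {\it Let $a\in(0,\pi)$ and $\ell\in[a,\pi].$ If $q,\tilde q\in\K_\ell$ have the same pair of spectra, then $q=\tilde q$ a.e. In particular, for $1\le p\le\infty,$ two spectra determine the potential in the ball $\|q\|_p\le ca^{1/p-2}.$}

\medskip
The restriction is local and invariant under scaling. It allows $\|q\|_1$ to be of order $a^{-2},$ and it holds on any given bounded subset of $L_1$ once $a$ is small. Its order cannot be improved by adding further spectra of two-point problems.

\medskip
{\bf Theorem 2.} {\it For every $a\in(0,2\pi/5),$ there are real functions $q^0,h\in C_0^\infty(a,\pi),$ $h\ne0,$ such that the spectrum of equation (\ref{eq}) with $q=q^0+th$ under any two-point boundary conditions is independent of $t\in{\mathbb C}.$ For $a\le\pi/3,$ these functions are supported in $[a,3a]$ and bounded by $Ca^{-2}.$}

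\medskip
Hence, for $a\le\pi/3,$ the supremum $R_p(a)$ of the radii of the balls $\|q\|_p\le R$ in which uniqueness holds satisfies
$$
ca^{1/p-2}\le R_p(a)\le Ca^{1/p-2}.
$$
For two spectra, the upper bound also follows by rescaling the examples of \cite{DB3}. The new point in Theorem~2 is that one family works for all boundary conditions at once.

Let $\lambda=\rho^2$ and $S_0(x):=\rho^{-1}\sin\rho x.$ Let $S(x)$ be the solution of (\ref{eq}) with $S(0)=0,$ $S'(0)=1.$ The eigenvalues of ${\cal L}_j(q)$ are the zeros of the characteristic function $\Delta_j(\lambda):=S^{(j)}(\pi).$ By Lemma~1 below,
\begin{equation}\label{w}
\Delta_j(\lambda)=S_0^{(j)}(\pi)+\int_a^\pi w(x)S_0(x-a)S_0^{(j)}(\pi-x)\,dx,\quad j=0,1,
\end{equation}
with a unique $w\in L_1(a,\pi),$ which we call the {\it kernel} of $q.$ Functions of the form (\ref{w}) are recovered from their zeros by the standard formula (see \cite{FY} and \cite[Lemma~3]{BMS})
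\begin{equation}\label{prod}
\Delta_j(\lambda)=\pi^{1-j}\prod_{n=1}^\infty\frac{\lambda_{n,j}-\lambda}{(n-j/2)^2}.
\end{equation}
So the kernel and the pair of spectra carry the same information.

\medskip
{\bf Theorem 3.} {\it Let $q\in\K_\ell$ have the kernel $w.$

(i) If $\tilde q\in\K_\ell$ has the kernel $\tilde w,$ then
$$
\|q-\tilde q\|_1\le Ce^{3\pi/\ell}\|w-\tilde w\|_1,\qquad \|q-\tilde q\|_p\le C_\ell\|w-\tilde w\|_p,\quad 1\le p\le\infty,
$$
where $C_\ell$ depends only on $\ell,$ and not on $a\in(0,\ell].$

(ii) If $[q]_\ell\le c/2,$ then every $\tilde w\in L_1(a,\pi)$ with $\ell\|w-\tilde w\|_1\le C^{-1}e^{-3\pi/\ell}$ is the kernel of a potential in $\K_\ell.$}

\medskip
The next theorem characterizes the spectra. Its first condition is the one that describes them for $a\ge2\pi/5$ \cite[Corollary~A]{BMS}.

\medskip
{\bf Theorem 4.} {\it Let $a\in(0,\pi)$ and $\ell\in[a,\pi].$ Complex sequences $\{\lambda_{n,j}\}_{n\ge1},$ $j=0,1,$ are the spectra of the problems ${\cal L}_j(q)$ with some $q\in\K_\ell\cap L_2$ if and only if the following conditions hold:

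(i) The products (\ref{prod}) converge locally uniformly and, for some $\omega\in{\mathbb C},$ the functions
$$
\theta_0(\rho)=\rho^2\Delta_0(\rho^2)-\rho\sin\rho\pi+\omega\cos\rho(\pi-a),
$$
$$
\theta_1(\rho)=\rho\Delta_1(\rho^2)-\rho\cos\rho\pi-\omega\sin\rho(\pi-a)
$$
belong to $L_2({\mathbb R})$ and have exponential type at most $\pi-a;$

(ii) $\Delta_1(\rho^2)\ne i\rho\Delta_0(\rho^2)$ for ${\rm Im}\,\rho\ge1/(2\ell);$

(iii) The solution of the truncated main equation (\ref{main}) satisfies inequalities (\ref{ineq}).}

\medskip
Under (i) and (ii), equation (\ref{main}) always has a unique solution, and successive approximations converge to it geometrically. So (iii) amounts to two numerical inequalities for an explicitly constructed limit. For real data and $a\to0,$ the criterion turns into the classical interlacing condition.

\medskip
{\bf Corollary 1.} {\it Let $w\in L_2(0,\pi)$ be real, and let $\Delta_j^a$ be defined by (\ref{w}) for $a\in[0,\pi).$ The following are equivalent:

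(a) the zeros $\lambda_{n,j}$ of $\Delta_j^0,$ $j=0,1,$ are real, and $\lambda_{n,1}<\lambda_{n,0}<\lambda_{n+1,1}$ for all $n;$

(b) for all small $a>0,$ the functions $\Delta_0^a,\Delta_1^a$ are the characteristic functions of a real potential $q_a,$ and $\sup_a\|q_a\|_2<\infty.$

In this case, $q_a$ tends in $L_2$ to the solution of Borg's problem for $\Delta_0^0,\Delta_1^0.$}

\medskip
We do not find the best value of $c,$ and we do not characterize the spectra of potentials outside the classes $\K_\ell.$

The cited works on delay use the expansion of $\Delta_j$ in powers of $q,$ whose degree is about $\pi/a.$ We use instead a Riccati equation for Laplace transforms of measures, as in Simon's approach to the classical problem \cite{Sim}. With a delay this equation is not of Volterra type when solved from $x=\pi.$ We compensate for this by an exponential weight, in the spirit of the Carleman method \cite{BK}. That a small product of the delay and the coefficient permits backward continuation is known from the theory of Ryabov and Driver, see \cite{Dr}.

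Section~2 treats the characteristic functions and the Riccati equation. In Section~3 we derive and solve the main equation. Uniqueness and stability are proved in Section~4. In Section~5 we show that a solution of the main equation reproduces the given data. Section~6 contains the solvability results and an algorithm. Theorem~2 is proved in Appendix~A.

\sect{2. Characteristic functions and the Riccati equation}

The substitution $x\to x/\ell$ replaces $q(x)$ and $w(x)$ by $\ell^2q(\ell x)$ and $\ell^2w(\ell x),$ and $\rho$ by $\ell\rho.$ So we may assume that $\ell=1$ and $a\le1,$ and that the interval is $(0,L)$ with $L:=\pi/\ell.$ We write $[q]$ for $[q]_1$ and use (\ref{w}) with $L$ in place of $\pi.$ The constants $C$ never depend on $L$ or $a.$ Put $z:=-2i\rho,$ so that $S_0(x)=(e^{zx/2}-e^{-zx/2})/z.$

For $b\in{\mathbb R},$ let $\M_b$ be the space of Laplace transforms
$$
F(z)=\int_{[b,\infty)}e^{-zs}\,d\mu(s),\quad \Rre z\ge1,\qquad \|F\|:=\int e^{-s}\,d|\mu|(s)<\infty,
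$$
of locally finite complex measures. We identify $F$ with $\mu.$ Then $\M:=\M_0$ is a Banach algebra, $\|e^{-zt}\|=e^{-t}$ and $\|z^{-1}\|=1.$ The ideal $z^{-1}\M$ consists of absolutely continuous measures. A family $\mu_x$ is called measurable if $\mu_x(B)$ is a Borel function of $x$ for each bounded Borel set $B,$ and such families are integrated setwise. All operations below preserve measurability.

\medskip
{\bf Lemma 1.} {\it For any $a\in[0,L),$ representation (\ref{w}) holds with a unique $w\in L_1(a,L).$ If $\|q\|_1,\|\tilde q\|_1\le R,$ then the supremum and the total variation of $w-q$ are bounded by a constant $C_{R,L}$ independent of $a,$ and
\begin{equation}\label{smooth}
\|(w-q)-(\tilde w-\tilde q)\|_\infty\le C_{R,L}\|q-\tilde q\|_1.
\end{equation}}

{\it Proof.} Put $E(z):=e^{-zL/2}(\Delta_1+z\Delta_0/2).$ Since $\Delta_0$ and $\Delta_1$ are even in $z,$ representation (\ref{w}) is equivalent to
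\begin{equation}\label{E}
E(z)=1+e^{-za/2}\int_a^Lw(x)\frac{1-e^{-z(x-a)}}z\,dx,
\end{equation}
which determines $w$ uniquely. By variation of constants, $D(x):=ze^{-zx/2}S(x)$ satisfies
$$
D(x)=1-e^{-zx}+e^{-za/2}\int_a^x\frac{1-e^{-z(x-t)}}z\,q(t)D(t-a)\,dt,
$$
and
$$
E(z)=1+e^{-za/2}\int_a^Lq(t)z^{-1}D(t-a)\,dt.
$$
Successive approximations for $D$ converge in $\M.$ They show that $z^{-1}D(x)$ is supported in $[0,x],$ and that $D(x)=1-e^{-zx}+z^{-1}D_1(x),$ where $D_1(x)\in\M$ is bounded and Lipschitz in $q$ on the ball $\|q\|_1\le R,$ uniformly in $x$ and $a.$

Hence the last integral is a measure on $[0,L-a]$ with the density
$$
W(s)=\int_{s+a}^Lq(t)\,dt+\int_0^s\mu([0,t])\,dt,
$$
where $\mu$ is the measure $\int_a^Lq(t)D_1(t-a)\,dt.$ Since $W$ is continuous, $W(L-a)=0.$ Therefore $W(s)=\int_{s+a}^Lw(x)\,dx$ with $w(x):=q(x)-\mu([0,x-a]).$ This gives (\ref{E}) and the estimates. \qedd

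Consider triples $u=(q,\gamma,v)$ of measurable functions on $[0,L]$ vanishing on $[0,a),$ where $q$ is scalar and $\gamma,v$ take values in $\M.$ With $J_k:=[k,k+1)\cap[0,L],$ put
$$
|u|_k:=\int_{J_k}\big(|q(x)|+\|\gamma(x)\|\big)\,dx+\sup_{x\in J_k}\|v(x)\|,
$$
$$
|u|:=\max_{k}|u|_k,\qquad \|u\|_*:=\sum_{k\ge0}e^{2k}|u|_k.
$$
The triples with $|u|<\infty$ form a Banach space under either norm ($q$ and $\gamma$ are taken modulo null sets). To each triple we assign the functions $r(x):=e^{-zx}+z^{-1}v(x)$ and, for $x\in[a,L],$
\begin{equation}\label{Gam}
\Gamma(x):=q(x)e^{-za/2}\big(1-r(x-a)\big)\exp\Big(-\frac1z\int_{x-a}^x\gamma(t)\,dt\Big),\qquad f:=\Gamma(1-r).
\end{equation}
The Riccati equation for (\ref{eq}) is the system
\begin{equation}\label{Ric}
\gamma=\Gamma,\qquad v'+zv=f,\qquad a<x<L.
\end{equation}
Indeed, let (\ref{Ric}) hold. For fixed $z$ with $\Rre z\ge1$ and any number $A,$ put
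\begin{equation}\label{UV}
U(x):=A\exp\Big(\frac{zx}2+\frac1z\int_0^x\gamma(t)\,dt\Big),\qquad V:=rU,\qquad y:=\frac{U-V}z.
\end{equation}
Then $y=AS_0$ on $[0,a).$ On $(a,L),$ we have $q(x)y(x-a)=z^{-1}\gamma U,$ whence
$$
U'=\frac z2U+q(x)y(x-a),\qquad V'=-\frac z2V+q(x)y(x-a).
$$
This means that $y$ solves (\ref{eq}) on $(a,L),$ with $U=y'+zy/2$ and $V=y'-zy/2.$

\medskip
{\bf Lemma 2.} {\it There are absolute constants $c_0>0$ and $C_0\ge1$ such that, if $[q]\le c_0,$ then (\ref{Ric}) has a solution $u_q=(q,\gamma,v)$ with $v(a)=0$ and $|u_q|\le C_0[q].$ Moreover, $E=\exp(z^{-1}\int_a^L\gamma\,dt)$ and $v(L)=P,$ where
\begin{equation}\label{P}
P(z):=ze^{-zL}\,\frac{E(-z)-E(z)}{E(z)}.
\end{equation}}

{\it Proof.} On the set $|(0,\gamma,v)|\le1,$ consider the map
$$
(\gamma,v)\mapsto\Big(\Gamma,\ \int_a^xe^{-z(x-t)}f(t)\,dt\Big).
$$
Since $a\le1,$ the norms of $\Gamma(x)$ and $f(x),$ as well as their Lipschitz constants with respect to $|(0,\gamma,v)|,$ are at most $C|q(x)|.$ Also, $\int_a^xe^{t-x}|q(t)|\,dt\le C[q].$ So the values of the map and its Lipschitz constant are bounded by $C[q],$ and for small $[q]$ it has a fixed point.

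Take $A=1$ in (\ref{UV}). Since $v(a)=0,$ the functions $U$ and $V$ are continuous at $a,$ so $y=S.$ Thus $U(L)=e^{zL/2}E(z)$ and $V(L)=e^{-zL/2}E(-z),$ which gives both formulae. \qedd

We separate the linear parts in (\ref{Gam}):
$$
\Gamma=qb_1+N_1,\qquad f=qb_2+N_2,
$$
$$
b_1(x):=e^{-za/2}(1-e^{-z(x-a)}),\qquad b_2(x):=b_1(x)(1-e^{-zx}).
$$

{\bf Lemma 3.} {\it For $\nu=1,2,$ we have $N_\nu(x)\in z^{-1}\M_{a/2}.$ If $|u|,|\tilde u|\le\delta\le1,$ then
$$
\sum_ke^{2k}\int_{J_k}\|N_\nu-\tilde N_\nu\|\,dx\le C\delta\|u-\tilde u\|_*.
$$}

{\it Proof.} We have $N_\nu=q(x)e^{-za/2}\Phi_\nu,$ where $\Phi_\nu$ is a function of the three elements
$$
z^{-1}v(x-a),\qquad z^{-1}v(x),\qquad z^{-1}\int_{x-a}^x\gamma(t)\,dt.
$$
It is given by a power series without a constant term, so it lies in $z^{-1}\M.$ It is Lipschitz on bounded sets, uniformly in $x$ and $a.$ For $x\in J_k,$ the three elements have norms at most $2\delta,$ and their increments are at most $d_k:=|u-\tilde u|_k+|u-\tilde u|_{k-1},$ where $|\cdot|_{-1}=0.$ Hence
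$$
\|N_\nu-\tilde N_\nu\|\le C\delta|q(x)-\tilde q(x)|+C|\tilde q(x)|d_k,
$$
and the integral of this over $J_k$ is at most $C\delta d_k.$ It remains to sum over $k.$ \qedd

\sect{3. Main equation of the inverse problem}

Now let $w\in L_1(a,L)$ be an arbitrary function, and define $\Delta_j$ and $E$ by (\ref{w}) and (\ref{E}). We call $w$ {\it admissible} if $E(z)\ne0$ for $\Rre z\ge1.$ Since $E-1$ is the transform of an integrable function with compact support, Wiener's lemma then gives $1/E\in\M.$ Define $P$ by (\ref{P}). Note that
\begin{equation}\label{b}
e^{zx}b_2(x)=e^{z(x-a/2)}-e^{za/2}-e^{-za/2}+e^{-z(x-a/2)},
\end{equation}
where the last three terms belong to $\M_{-a/2}.$ Comparing this with (\ref{E}), we get
\begin{equation}\label{G}
P=\frac GE,\qquad G:=\int_a^Le^{-z(L-x)}w(x)b_2(x)\,dx.
\end{equation}
The measure $G$ lies in $\M_{a/2}$ and is absolutely continuous on $[0,L-a/2).$ Hence the same is true of $P.$

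The idea is to solve (\ref{Ric}) backwards from $v(L)=P$ and to find $q$ from a part of the condition $v(a)=0.$ For a triple $u,$ consider the measure
$$
H:=e^{zL}P-\int_a^Le^{zx}N_2(x)\,dx\in\M_{a/2-L}.
$$
By Lemma~3, it is absolutely continuous for $s<-a/2.$ For $x\in(a,L),$ let $\hat q(x)$ be its density at the point $s=a/2-x.$ Put $\hat f:=\hat qb_2+N_2$ and, on $[a,L],$
\begin{equation}\label{T}
\hat\gamma:=\hat qb_1+N_1,\qquad \hat v(x):=e^{z(L-x)}P-\int_x^Le^{z(t-x)}\hat f(t)\,dt.
\end{equation}
By (\ref{b}) and the choice of $\hat q,$ the measure $\xi:=e^{zL}P-\int_a^Le^{zt}\hat f(t)\,dt$ belongs to $\M_{-a/2}.$ Since
$$
\hat v(x)=e^{-zx}\xi+\int_a^xe^{-z(x-t)}\hat f(t)\,dt,
$$
we conclude that
\begin{equation}\label{supp}
\hat\gamma(x),\ \hat v(x)\in\M_{a/2}.
\end{equation}
So $Tu:=(\hat q,\hat\gamma,\hat v)$ is again a triple. We call $u=Tu$ the {\it main equation} of Inverse Problem~1. Each of its solutions satisfies (\ref{Ric}) and $v(L)=P.$

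\medskip
{\bf Lemma 4.} {\it Let $T$ and $\tilde T$ correspond to admissible functions $w$ and $\tilde w.$ If $|u|,|\tilde u|\le\delta\le1,$ then
$$
\|Tu-\tilde T\tilde u\|_*\le C_1\big(\delta\|u-\tilde u\|_*+e^{2L}\|P-\tilde P\|\big)
$$
with an absolute constant $C_1.$}

\medskip
{\it Proof.} Denote the expression in brackets by $X,$ and mark differences by the prefix $d.$ We estimate $dH$ in the norm $\|F\|':=\int e^{-2s}\,d|\mu|(s).$ For $F\in\M,$ we have $\|e^{zx}F\|'=e^{2x}\|F\|'\le e^{2x}\|F\|.$ So Lemma~3 gives
$$
\int_a^Le^{2x-a}|d\hat q(x)|\,dx\le\|dH\|'\le e^{2L}\|dP\|+\int_a^Le^{2x}\|dN_2(x)\|\,dx\le CX.
$$
Since $a\le1$ and $\|b_\nu\|\le4,$ it follows that
$$
\sum_ke^{2k}\int_{J_k}\big(|d\hat q|+\|d\hat\gamma\|+\|d\hat f\|\big)\,dx\le CX.
$$
Finally, by (\ref{T}),
$$
e^{2k}\sup_{J_k}\|d\hat v\|\le e^{L+k}\|dP\|+\sum_{m\ge k}e^{m+1+k}\int_{J_m}\|d\hat f\|\,dx.
$$
We sum over $k\le L$ and use $\sum_{k\le m}e^{m+1+k}\le Ce^{2m}.$ The result is at most $CX.$ \qedd

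The two different exponents are essential here. Backward propagation grows like $e^{t-x}$ in $\M,$ and this is absorbed by the weight $e^{2x}.$ The weight, in turn, changes only by a bounded factor over one delay. This is why $C_1$ does not depend on $L.$

We now fix an absolute constant $\delta\in(0,1]$ such that $4C_1\delta\le1$ and the inequalities of the form $C\delta\le1/2$ in Section~5 hold. Put
$$
c:=\min\{c_0,\ \delta/(2C_0)\}.
$$
Let $\Pi$ multiply a triple on each $J_k$ by $\min\{1,\delta/|u|_k\}.$ The radial projection onto a ball is $2$-Lipschitz in any normed space, so $\Pi$ is $2$-Lipschitz for $\|\cdot\|_*.$ The {\it truncated main equation} is
\begin{equation}\label{main}
u=\Pi Tu.
\end{equation}
Condition (iii) of Theorem~4 requires its solution $u=(q,\gamma,v)$ to satisfy
\begin{equation}\label{ineq}
|u|<\delta,\qquad [q]\le c.
\end{equation}

{\bf Theorem 5.} {\it For every admissible $w,$ equation (\ref{main}) has a unique solution $u,$ and $\|(\Pi T)^n0-u\|_*\le2^{-n}\|u\|_*.$ The solutions for two admissible functions satisfy
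\begin{equation}\label{lip}
\|u-\tilde u\|_*\le4C_1e^{2L}\|P-\tilde P\|.
\end{equation}
If $w$ is the kernel of a potential $q$ with $[q]\le c,$ then $w$ is admissible and $u=u_q.$}

\medskip
{\it Proof.} By Lemma~4, $\Pi T$ is a contraction of the closed set $|u|\le\delta$ with constant $1/2$ in the norm $\|\cdot\|_*.$ This and Lemma~4 give the first two assertions.

Let $w$ be the kernel of $q,$ where $[q]\le c.$ By Lemma~2, $w$ is admissible and $|u_q|\le\delta/2.$ For $u_q,$ the equalities $v(a)=0$ and $v(L)=P$ give $e^{zL}P=\int_a^Le^{zx}f\,dx,$ that is, $H=\int_a^Le^{zx}qb_2\,dx.$ By (\ref{b}), $\hat q=q.$ Then (\ref{T}) gives $\hat\gamma=\gamma$ and $\hat v=v.$ Thus $u_q=Tu_q=\Pi Tu_q.$ \qedd

\sect{4. Proof of the uniqueness and stability theorems}

{\it Proof of Theorem~1.} The spectra determine $\Delta_0$ and $\Delta_1,$ and hence $w.$ By Theorem~5, both $u_q$ and $u_{\tilde q}$ are equal to the unique solution of (\ref{main}). So $q=\tilde q.$ The last assertion follows from H\"older's inequality $[q]_a\le a^{2-1/p}\|q\|_p.$ \qedd

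{\it Proof of Theorem~3(i).} By (\ref{E}) and (\ref{G}),
\begin{equation}\label{dP}
\tilde P-P=\frac{\tilde G-G-P(\tilde E-E)}{\tilde E},\qquad \|\tilde E-E\|+\|\tilde G-G\|\le5\|w-\tilde w\|_1.
\end{equation}
Lemma~2 gives $\|P\|\le1$ and $\|1/\tilde E\|\le e^{L+1}.$ So (\ref{lip}) yields
\begin{equation}\label{stab}
\|u-\tilde u\|_*\le Ce^{3L}\|w-\tilde w\|_1.
\end{equation}
This proves the first estimate, since $\|q-\tilde q\|_1\le\|u-\tilde u\|_*.$ The second follows from the first and (\ref{smooth}) with $R=c(L+1).$ \qedd

{\bf Remark 1.} Theorem~1 also holds with the condition $y'(0)=0$ in place of $y(0)=0.$ One puts $r=-e^{-zx}+z^{-1}v,$ changes the signs in $b_1$ and $b_2$ accordingly, and takes $A=z/2$ in (\ref{UV}). The spectra determine $V(L)/U(L),$ and hence $P:=v(L).$ The contraction argument is unchanged.

\sect{5. Consistency of the main equation}

The main equation uses only a part of the condition $v(a)=0,$ and it involves only the ratio of $\Delta_1$ and $\Delta_0.$ We show that the remaining conditions hold automatically, because $\Delta_0$ and $\Delta_1$ are even and entire in $z.$ First we solve (\ref{eq}) backwards in a strip.

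\medskip
{\bf Lemma 5.} {\it Let $[q]\le\delta$ and $|\Rre z|\le2.$ For any bounded measurable function $g$ on $[0,a)$ and any numbers $\alpha,\beta,$ there is a unique $y$ that equals $g$ on $[0,a),$ solves (\ref{eq}) on $[a,L],$ and satisfies $y(L)=\alpha,$ $y'(L)=\beta.$ (Continuity at $a$ is not required.) If $g$ is extended to $[a,L]$ by $g(x):=\alpha S_0'(L-x)-\beta S_0(L-x),$ then
\begin{equation}\label{back}
\sup_{[0,L]}e^{2x}|y(x)|\le2\sup_{[0,L]}e^{2x}|g(x)|.
\end{equation}}

{\it Proof.} The problem is equivalent to $y=g+Ky,$ where $Ky=0$ on $[0,a)$ and
$$
Ky(x)=\int_x^LS_0(t-x)q(t)y(t-a)\,dt,\quad a\le x\le L.
$$
In the strip, $|S_0(s)|\le se^s$ for $s\ge0.$ So the norm of $K$ with respect to $\sup e^{2x}|y(x)|$ is at most
$$
e^{2a}\sup_x\int_x^L(t-x)e^{x-t}|q(t)|\,dt\le C\delta\le\frac12,
$$
and the Neumann series converges. \qedd

{\bf Lemma 6.} {\it Let $w$ be admissible, and let the solution $u=(q,\gamma,v)$ of (\ref{main}) satisfy $|u|<\delta.$ Then $w$ is the kernel of $q.$}

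\medskip
{\it Proof.} Since $|u|<\delta,$ the truncation is inactive and $u=Tu.$ Thus (\ref{Ric}) holds and $v(L)=P.$ The symbols $E$ and $\Delta_j$ refer to $w.$ For $\Rre z\ge1,$ define $U,V,y$ by (\ref{UV}) with
$$
A:=E(z)\exp\Big(-\frac1z\int_a^L\gamma(t)\,dt\Big).
$$
By (\ref{P}), $U(L)=e^{zL/2}E(z)$ and $V(L)=e^{-zL/2}E(-z).$ This means that
$$
y(L)=\Delta_0,\qquad y'(L)=\Delta_1.
$$
It therefore suffices to prove that $A=1$ and $v(a)=0,$ for then $y=S.$ Put
$$
\varphi(z):=U(a)-e^{za/2}=e^{za/2}(A-1),
$$
$$
\psi(z):=V(a)-e^{-za/2}=e^{-za}\varphi(z)+z^{-1}Ae^{za/2}v(a).
$$
By (\ref{E}) and (\ref{supp}), $A-1\in z^{-1}\M_{a/2}$ and $v(a)\in\M_{a/2}.$ Hence $\varphi,\psi\in z^{-1}\M.$ We will show that both vanish.

For $|\Rre z|\le2,$ let $y_1$ and $y_2$ be the solutions from Lemma~5 that equal $S_0$ on $[0,a)$ and have $(\alpha,\beta)=(\Delta_0,\Delta_1)$ and $(\alpha,\beta)=(0,0),$ respectively. As sums of Neumann series, they are even in $z$ and analytic in the open strip. For $m=1,2,$ put $U_m(z):=y_m'(a)+zy_m(a)/2.$ Then
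$$
U_m(z)=e^{-z(L-a)/2}\Big(y_m'(L)+\frac z2y_m(L)\Big)-\int_a^Le^{-z(t-a)/2}q(t)y_m(t-a)\,dt.
$$
By (\ref{back}), $|y_2(x)|\le Ce^{-2x}.$ Also, $S_0(x)$ and $\Delta_0$ are $O(1/z)$ as $z\to\infty$ in the strip, while $S_0'(x)$ and $\Delta_1$ are bounded. So $y_1(x)=O(1/z)$ uniformly in $x.$ Since $E(z)=1+O(1/z)$ in the strip, we obtain
\begin{equation}\label{U12}
|U_2(z)|\le C\delta,\qquad U_1(z)=e^{za/2}+O(1/z),\qquad |\Rre z|\le2.
\end{equation}
(The constants in the $O$-terms may depend on $L$ and $w.$)

For $1\le\Rre z\le2,$ uniqueness in Lemma~5 gives $y=y_1+(A-1)y_2.$ Evaluating $y'\pm zy/2$ at the point $a$ and using evenness, we get
\begin{equation}\label{c1}
e^{za/2}+\varphi(z)=U_1(z)+e^{-za/2}\varphi(z)U_2(z),
\end{equation}
\begin{equation}\label{c2}
e^{-za/2}+\psi(z)=U_1(-z)+e^{-za/2}\varphi(z)U_2(-z).
\end{equation}
By (\ref{U12}) and the choice of $\delta,$ we have $|e^{-za/2}U_2(z)|\le1/2$ in the strip. So (\ref{c1}) continues $\varphi$ analytically to $\Rre z>-2,$ with $\varphi(z)=O(1/z)$ there. By the Paley--Wiener theorem,
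$$
\varphi(z)=\int_0^\infty e^{-zs}\Phi(s)\,ds,\quad \Rre z\ge-1,\qquad e^s\Phi(s)\in L_2(0,\infty).
$$
Replace $z$ by $-z$ in (\ref{c1}) and subtract (\ref{c2}). On the line $\Rre z=1,$ this gives
\begin{equation}\label{c3}
\varphi(-z)-\psi(z)=U_2(-z)\big(e^{za/2}\varphi(-z)-e^{-za/2}\varphi(z)\big).
\end{equation}
On this line, $\varphi(-z)$ is the Fourier transform of a function supported in $s<0,$ and $\psi(z)$ is the transform of a function supported in $s>0.$ So they are orthogonal in $L_2$ of the line. Moreover, by Plancherel's theorem, the norms of $\varphi(-z)$ and $\varphi(z)$ there are $\sqrt{2\pi}\|e^s\Phi\|_2$ and $\sqrt{2\pi}\|e^{-s}\Phi\|_2.$ Therefore (\ref{c3}) and (\ref{U12}) imply
$$
\|e^s\Phi\|_2\le C\delta\big(\|e^s\Phi\|_2+\|e^{-s}\Phi\|_2\big)\le2C\delta\|e^s\Phi\|_2\le\frac12\|e^s\Phi\|_2.
$$
Thus $\varphi=0,$ and then $\psi=0$ by (\ref{c3}). Hence $A=1$ and $v(a)=0.$ \qedd

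\sect{6. Solution of the inverse problem}

{\it Proof of Theorem~4.} In the original variables, (\ref{w}) is equivalent to
\begin{equation}\label{theta}
\theta_0(\rho)-i\theta_1(\rho)=\frac12\int_a^\pi w(x)e^{i\rho(\pi+a-2x)}\,dx,\qquad \omega=\frac12\int_a^\pi w(x)\,dx.
\end{equation}
Here $\theta_0$ is even, $\theta_1$ is odd, and the second equality follows from the first at $\rho=0.$ By the Paley--Wiener theorem, condition (i) therefore says that the products (\ref{prod}) have the form (\ref{w}) with some $w\in L_2(a,\pi).$ Condition (ii) says that the rescaled $w$ is admissible.

Let the sequences be the spectra for $q\in\K_\ell\cap L_2.$ Then $w\in L_2$ by Lemma~1, which gives (i). Theorem~5 and the estimate $|u_q|\le\delta/2$ give (ii) and (iii).

Conversely, assume (i)--(iii), and let $q$ be the first component of the solution of (\ref{main}). By (\ref{ineq}) and Lemma~6, $q$ belongs to $\K_\ell$ and has the kernel $w.$ By Lemma~1, $q\in L_2.$ Its characteristic functions are the products (\ref{prod}), so its spectra are the given sequences. \qedd

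{\it Proof of Theorem~3(ii).} After rescaling, $\|w-\tilde w\|_1\le\varepsilon e^{-3L},$ where $\varepsilon$ is a small absolute constant. Since $\|1/E\|\le e^{L+1},$ the second relation in (\ref{dP}) shows that $\tilde E$ is invertible in $\M$ and $\|1/\tilde E\|\le2e^{L+1}.$ So $\tilde w$ is admissible, and (\ref{stab}) holds for the corresponding solution $\tilde u$ of (\ref{main}). For small $\varepsilon,$ we get $|\tilde u-u_q|\le c/2.$ Since $[q]\le c/2,$ $|u_q|\le\delta/2$ and $c\le\delta/2,$ the triple $\tilde u$ satisfies (\ref{ineq}). It remains to apply Lemma~6. \qedd

{\it Proof of Corollary~1.} We extend all functions by zero to $(0,a).$ The zeros of $\Delta_j^0$ have the form $(n-j/2)^2+\pi^{-1}\int_0^\pi w\,dx+\varkappa_{n,j}$ with $\{\varkappa_{n,j}\}\in l_2.$ Real sequences of this form are the two spectra of a real potential $Q\in L_2(0,\pi)$ for $a=0$ if and only if they interlace \cite[Section~3.4]{Mar}. So (a) means that $w$ is the kernel of such a $Q.$

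We need one observation. If $q_a\to Q$ in $L_1$ as $a\to0,$ then the kernels $w_a$ of $q_a$ tend in $L_1$ to the kernel of $Q$ for zero delay. Indeed, the characteristic functions converge pointwise by Gronwall's inequality. The family $w_a$ is relatively compact in $L_1$ by Lemma~1 and Helly's theorem, and (\ref{w}) identifies its limit points.

Assume (a), and choose $\ell$ with $\ell\|Q\|_1\le c/2.$ The kernels of the restrictions of $Q$ to $(a,\pi)$ tend to $w.$ By Theorem~3(ii), for small $a$ there is $q_a\in\K_\ell$ whose kernel is the restriction of $w$ to $(a,\pi).$ Its complex conjugate has the same kernel, so $q_a$ is real by Theorem~1. By Lemma~1, $\|q_a\|_2$ is bounded.

Assume (b). By Lemma~1 and Helly's theorem, every sequence $a\to0$ has a subsequence along which $q_a$ converges in $L_2$ to a real function $Q.$ By the observation, $Q$ has the kernel $w.$ This proves (a). By Borg's theorem $Q$ is unique, so the whole family converges. \qedd

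{\bf Algorithm 1.} {\it Suppose that the two spectra of a potential $q\in\K_\ell$ are known.

(i) Form $\Delta_0$ and $\Delta_1$ by (\ref{prod}), and pass to the variable $x/\ell;$

(ii) Compute $E=e^{-zL/2}(\Delta_1+z\Delta_0/2)$ and the measure $P$ from (\ref{P});

(iii) Starting with $u^{(0)}=0,$ compute $u^{(n+1)}=\Pi Tu^{(n)}$ using (\ref{T});

(iv) Find $q$ as the limit of the first components of $u^{(n)}.$ In the rescaled variables, the $L_1$-error after $n$ steps is at most $Ce^{2L}2^{-n}.$}

\sect{Appendix A}

Here we prove Theorem~2. As in \cite{DB1,DB3}, the potential is kept fixed near the ends of its support and is varied linearly in the middle. The additional ingredient is a reflection symmetry.

Rescale so that $a=1.$ The interval becomes $(0,L)$ with $L=\pi/a>5/2.$ Put $d:=\min\{1/2,\,L-5/2\}.$ Choose a real $\chi\in C^\infty({\mathbb R})$ such that
$$
\chi'\in C_0^\infty(0,d),\qquad \chi(0)=0,\qquad \chi(s)+\chi(d-s)=\frac\pi2,
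$$
and set
$$
q^0(x):=\chi''(x-1)-\chi''\Big(x-\frac52\Big),\qquad h(x):=(\sin\chi)'\Big(x-\frac32\Big)+(\cos\chi)'(x-2).
$$
Let $q=q^0+th.$ It suffices to show that, for fixed initial data at zero, the values $y(L)$ and $y'(L)$ do not depend on $t.$ Then no characteristic determinant depends on $t$ either.

Let $y_0$ and $\eta$ solve $-y''=\rho^2y,$ and let $y$ solve (\ref{eq}) with the initial data of $y_0.$ The increment of the Wronskian $y'\eta-y\eta'$ over $(0,L)$ equals $\int q(x)y(x-1)\eta(x)\,dx.$ Since $q$ is supported in $(1,3),$ this is
$$
\int q(x)y_0(x-1)\eta(x)\,dx+\iint\limits_{x_2-x_1>1}q(x_1)q(x_2)y_0(x_1-1)S_0(x_2-1-x_1)\eta(x_2)\,dx_1dx_2.
$$
The support of $h$ has diameter less than $1,$ so this expression is affine in $t.$ The coefficient of $t$ is
$$
I=\int h(x)y_0(x-1)\eta(x)\,dx+\iint\limits_{0<s_1<s_2<d}S_0(s_2-s_1)B(s_1,s_2)\,ds_1ds_2,
$$
where
$$
B=\chi''(s_1)(\cos\chi)'(s_2)\,y_0(s_1)\eta(2+s_2)-(\sin\chi)'(s_1)\chi''(s_2)\,y_0\Big(\frac12+s_1\Big)\eta\Big(\frac52+s_2\Big).
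$$
We must prove that $I=0.$ By linearity, continuity in $\rho$ and the change $\rho\to-\rho,$ it is enough to take $y_0=e^{i\rho x}$ and $\eta=e^{\pm i\rho x}.$

Let $\eta=e^{i\rho x}.$ Using $S_0(s_2-s_1)e^{i\rho(s_1+s_2)}=\int_{s_1}^{s_2}e^{2i\rho s}\,ds$ and changing the order of integration, we obtain
$$
I=e^{2i\rho}\int_0^de^{2i\rho s}\big((\sin\chi)'-\chi'\cos\chi\big)\,ds+e^{3i\rho}\int_0^de^{2i\rho s}\big((\cos\chi)'+\chi'\sin\chi\big)\,ds=0.
$$

Let $\eta=e^{-i\rho x}.$ The single integral is $e^{-i\rho}\int h\,dx=0,$ and
$$
B=e^{-i\rho(2+s_2-s_1)}\big(\chi''(s_1)(\cos\chi)'(s_2)-(\sin\chi)'(s_1)\chi''(s_2)\big).
$$
We have $\chi''(d-s)=-\chi''(s)$ and $(\cos\chi)'(d-s)=-(\sin\chi)'(s).$ So the reflection $(s_1,s_2)\mapsto(d-s_2,d-s_1)$ changes the sign of $B,$ while preserving the triangle and $s_2-s_1.$ Again $I=0.$

In the original variables the potential is $a^{-2}(q^0+th)(x/a).$ For $a\le\pi/3,$ we have $d=1/2,$ and $\chi$ can be chosen independently of $a.$ This gives the stated support and bound. \qedd

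\end{document}
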